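\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\dedit}{\delta_{\mathrm{edit}}}

\title{Exact edge-inducibility results for large subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{edge-inducibility constant} $\lambda_{k,\ell}$ is the largest limiting proportion of $k$-sets that span exactly $\ell$ edges in a large graph. Up to complementation, its exact value has been known only for $\ell\le1$ and for finitely many further pairs.

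For every sufficiently large $k$ we determine $\lambda_{k,a(k-a)}$, and prove perfect stability, for all but $k^{o(1)}$ values of $a$. The solved cases include $\ell=k-1$ and $\ell=\lfloor(k^2-1)/4\rfloor$. The extremal graphs have just two parts. The excluded values satisfy $k=2a$ or $k-2a=\Theta(\sqrt k)$, and we show that exceptions of both kinds occur. We also find the optimal constant in the Kwan--Sauermann bound when $\ell/\binom k2$ tends to a limit in $(0,1)$.
\end{abstract}

\section{Introduction}

For a graph $G$, let $\lambda_{k,\ell}(G)$ be the proportion of $k$-subsets of $V(G)$ that span exactly $\ell$ edges. The \emph{$(k,\ell)$-problem}, introduced by Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT}, is to find its maximum $\lambda_{k,\ell}(n)$ over graphs of order $n$. This maximum is non-increasing in $n$, and its limit $\lambda_{k,\ell}$ is the \emph{edge-inducibility constant}. Taking complements shows that $\ell$ and $\binom k2-\ell$ give the same constant.

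Much is known about bounds as $k\to\infty$. For $1\le\ell\le\frac12\binom k2$ we have $\lambda_{k,\ell}\le1/\mathrm e+o(1)$ by~\cite{KST,MMNT,FS}, and $\lambda_{k,\ell}=O(\sqrt{k/\ell})$ by Kwan and Sauermann~\cite{KS}. Grebennikov and Kwan~\cite{GK} proved that, for \emph{fixed} $a$, both $\lambda_{k,a(k-a)}$ and $\lambda_{k,a(k-a)+\binom a2}$ tend to $a^a/(\mathrm e^aa!)$.

Exact values are scarce. Liu, Mubayi and Reiher~\cite{LMR} found $\lambda_{k,1}$. Bodn\'ar and Pikhurko~\cite{BP} used flag algebras to settle eleven pairs with $k\le7$, ten of them with perfect stability. Seven of these pairs, namely $(4,3)$, $(5,4)$, $(6,5)$, $(6,7)$, $(7,6)$, $(7,9)$ and $(7,10)$, have the form $(k,a(k-a))$ with $a<k/2$, up to complementation. Here we solve almost all problems of this form for every large $k$.

A \emph{pattern} $W$ is a graph in which loops are allowed; we identify it with its adjacency matrix. Its \emph{blowups} are obtained by replacing looped vertices by cliques, other vertices by independent sets, and edges by complete bipartite graphs. If $W$ has two vertices, let $Q_W(j)$ be the number of edges in its blowup with parts of sizes $j$ and $k-j$. The best value given by such patterns is
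\[
\beta_{k,\ell}:=\max_W\ \max_{0\le x\le1}\ \sum_{j:\,Q_W(j)=\ell}\binom kjx^j(1-x)^{k-j}.
\]
Let $\mathcal B$ consist of the blowups of the two-vertex patterns attaining this maximum. Let $\dedit(G,\mathcal B)$ be the least number of adjacencies of $G$ that must be changed to obtain a member of $\mathcal B$.

Call $a$ \emph{$C$-exceptional} if $\sqrt k/C\le k-2a\le C\sqrt k$ and, in addition,
\[
(k-2a)^2\pm m^2=2ik+j\quad\text{for some integers $m,i,j$ with $1\le|i|\le C$ and $|j|\le C$}.
\]
For fixed $C$ there are only $k^{o(1)}$ such $a$, by the divisor bound.

\begin{theorem}\label{th:main}
There is a constant $C$ with the following property. Let $k\ge C$, and suppose that
\begin{enumerate}
\item[(i)] $\ell=a(k-a)$, where $1\le a<k/2$ and $a$ is not $C$-exceptional, or
\item[(ii)] $\ell=a(k-a)+\binom a2$, where $1\le a\le0.29k$.
\end{enumerate}
Then $\lambda_{k,\ell}=\beta_{k,\ell}$. Moreover, the problem is perfectly stable: there is $K=K(k)$ such that every graph $G$ of order $n\ge K$ satisfies
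\[
\dedit(G,\mathcal B)\le K\bigl(\lambda_{k,\ell}(n)-\lambda_{k,\ell}(G)\bigr)n^2 .
\]
In particular, all extremal graphs of order $n\ge K$ belong to $\mathcal B$.
\end{theorem}

Some explicit cases are collected in Table~\ref{ta}. Its last column lists the results of~\cite{BP} that agree with the same formulas.

\begin{corollary}\label{co}
For a large enough constant $C$ and all $k\ge C$, the values in Table~\ref{ta} hold. In each of these cases the problem is perfectly stable with $\mathcal B$ the family of complete bipartite graphs.
\end{corollary}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
\hline
$\ell$ & $\lambda_{k,\ell}$ & Small cases\\
\hline\hline
$a(k-a)$, $\ 1\le a\le\sqrt k$ & $\binom ka\max_{x\in[0,1]}\bigl(x^a(1-x)^{k-a}+x^{k-a}(1-x)^a\bigr)$ & $(6,5),(7,6),(7,10)$\\
$a(k-a)$, $\ 1\le k-2a<\sqrt k/C$ & $2^{1-k}\binom ka$ & $(4,3),(5,4),(6,7),(7,9)$\\
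\hline
\end{tabular}
\caption{Two families of exact values. They contain $\ell=k-1$ and $\ell=\lfloor(k^2-1)/4\rfloor$ respectively.}\label{ta}
\end{table}

One might hope that Theorem~\ref{th:main}(i) holds for every $a\le k/2$. This is false: neither exclusion can be dropped.

\begin{proposition}\label{pr:exc}
For large $k$ we have $\lambda_{k,a(k-a)}\ge1.05\,\beta_{k,a(k-a)}$ whenever $k-2a=0$ or $k-2a=\sqrt{2k}$.
\end{proposition}

Our method also gives the sharp form of the bound from~\cite{KS} in the dense range.

\begin{theorem}\label{th:const}
Let $k\to\infty$ and $\ell/\binom k2\to\rho\in(0,1/2]$. Then $\lambda_{k,\ell}\le(c(\rho)+o(1))k^{-1/2}$, where
\[
c(1/2)=\sqrt{8/\pi},\qquad c(\rho)=\bigl(2\pi(\sqrt{1-\rho}-1+\rho)\bigr)^{-1/2}\quad\text{for }\rho<1/2 .
\]
For each $\rho$ the constant $c(\rho)$ is best possible.
\end{theorem}

The proofs do not use a computer, but they borrow several ideas. The coupling with a quadratic polynomial comes from~\cite{KST}. The chain argument goes back to Erd\H os~\cite{E} and was applied to fixed $a$ in~\cite{GK}. Decoupling of characteristic functions is used as in~\cite{KS20}, and lattice points are counted in the spirit of~\cite{Co,GK2}. Bounding a probability by $3/4$ with two switches resembles \cite[Proposition~1.9]{FKS}. Vertex cloning and edge flips are used as in~\cite{PST,BP}, and the penalised maximisation in Section~\ref{se:ps} is analogous to the selection principle of~\cite{CL}.

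\section{Preliminaries}

\subsection{Perfect stability}\label{se:ps}

We drop the subscripts in $\lambda_{k,\ell}(G)$. Call a graph $G$ of order $n\ge k^{3k}$ \emph{nearly extremal} if $\lambda(G')\le\lambda(G)+k^{-2k}t/n^2$ whenever $G'$ differs from $G$ in $t$ adjacencies. We shall prove the following.

\begin{theorem}\label{th:exact}
For some constant $C$, under the hypotheses of Theorem~\ref{th:main}, every nearly extremal graph is a blowup of a two-vertex pattern.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} assuming Theorem~\ref{th:exact}]
Fix a positive $\eta\le k^{-2k}$ that is less than half the difference between $\beta_{k,\ell}$ and the value of any non-optimal two-vertex pattern. For large $n$, let $G^*$ maximise $\lambda(G)+\eta\,\dedit(G,\mathcal B)/n^2$ among graphs of order $n$. Then $G^*$ is nearly extremal, so it is a blowup of a two-vertex pattern. As $\lambda(G^*)\ge\beta_{k,\ell}-\eta$, we have $G^*\in\mathcal B$. Hence $\lambda(G)+\eta\,\dedit(G,\mathcal B)/n^2\le\lambda(G^*)$ for all $G$ of order $n$, which gives both assertions.
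\end{proof}

\subsection{Random samples}

Suppose that Theorem~\ref{th:exact} is false, and take a sequence of counterexamples $G$ with $C\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. ``Whp'' means with probability $1-o(1)$. Statements about every vertex hold uniformly, since we can select a worst vertex for each $k$.

Let $\mu$ be the uniform measure on $V=V(G)$, let $\Gamma(v)$ be the neighbourhood of $v$, and put $d(v)=\mu(\Gamma(v))$. The \emph{sample} $X=(x_1,\dots,x_k)$ consists of independent uniform vertices. Since $n\ge k^{3k}$, we may ignore coincidences between sampled vertices. Write $e(X)$ for the number of edges spanned by $X$, and $d_X(v)$ for the number of neighbours of $v$ in $X$. Put
\[
\cF=\{e(X)=\ell\},\qquad p=\PP(\cF).
\]
Let $\PP_v$ denote conditioning on $x_1=v$, and $\PP_{uv}$ conditioning on $(x_1,x_2)=(u,v)$. Comparing $G$ with an extremal graph, and with the graph in which $v$ is replaced by a clone of a best vertex, gives
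\begin{equation}\label{eq:ext}
p\ge\beta_{k,\ell}-k^{-k},\qquad \PP_v(\cF)\ge p-k^{-k}\quad\text{for every }v\in V.
\end{equation}
Likewise, changing the adjacency of $uv$ cannot increase $\PP_{uv}(\cF)$ by more than $k^{-k}$.

Let $\pi_{m,y}(j)=\binom mjy^j(1-y)^{m-j}$ and $b_j=\pi_{k,j/k}(j)$. The numbers $b_j$ strictly decrease for $j\le k/2$, and $\beta_{k,\ell}\ge b_a=\Theta(\sqrt{k/\ell})$. Call an event \emph{negligible} if its intersection with $\cF$ has probability $o(\sqrt{k/\ell})$.

Given a pattern and a partition into corresponding parts, call a pair \emph{wrong} if its adjacency differs from that in the blowup. The two vertices of a wrong pair are \emph{wrong partners}. Sections~\ref{se:sparse}--\ref{se:dense} establish the following statement.

\begin{proposition}\label{pr:near}
There are a non-constant two-vertex pattern $W$ and a partition $V=A\cup B$ with $\mu(A)\mu(B)=\Omega(\ell/k^2)$ such that the wrong partners of every vertex have measure $o(1/k)$, and whp $X$ contains no wrong pair. If $a=1$, then $W=K_2$, $\mu(A)\sim1/k$, and pairs inside $A$ are not regarded as wrong.
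\end{proposition}

\subsection{Anticoncentration}

We use the following special case of \cite[Theorem~1.1]{KS}.

\begin{theorem}[Kwan and Sauermann]\label{th:KS}
Let $f$ be a quadratic polynomial in independent uniform signs $\xi_i$. If $f$ has non-zero coefficients at $m$ monomials $\xi_i\xi_j$ with pairwise disjoint pairs $\{i,j\}$, then $\sup_z\PP(f=z)=O(m^{-1/2})$.
\end{theorem}

Say that two pairs of vertices $(u,u')$ and $(w,w')$ \emph{interact} if $1_{uw}-1_{uw'}-1_{u'w}+1_{u'w'}\ne0$, where $1_{uw}$ indicates adjacency.

\begin{lemma}\label{lm:block}
Let $y_1,\dots,y_m$ be independent vertices with a common distribution. Suppose that, among $t\le m$ independent pairs of such vertices, some two interact with probability $\Omega(1)$. Then, for every $g:V\to\mathbb R$, each value of $e(y_1,\dots,y_m)+\sum_ig(y_i)$ has probability $O(\sqrt{t/m})$.
\end{lemma}

\begin{proof}
Choose each $y_i$ from its own independent pair by a random sign. Split the pairs into blocks of size $t$. Except with probability $\mathrm e^{-\Omega(m/t)}$, there are $\Omega(m/t)$ blocks containing two interacting pairs. Apply Theorem~\ref{th:KS}.
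\end{proof}

\begin{lemma}\label{lm:cond}
Suppose that $A,B\subseteq V$ are disjoint, $\mu(A)\mu(B)=\Omega(\ell/k^2)$, and the edge densities inside $A$, inside $B$ and between them tend to values in $\{0,1\}$ that are not all equal. Let $\mu(Z)=o(\mu(A)\mu(B))$. Reveal at most $3k/4$ prescribed coordinates of $X$, all coordinates lying in $Z$, and any auxiliary variables independent of the rest. If $\mathcal E$ is determined by these data, then for every $z$,
\[
\PP(\mathcal E,\ e(X)=z)=O(\sqrt{k/\ell})\,\PP(\mathcal E)+\mathrm e^{-\Omega(k)} .
\]
The same holds for $\PP_v$ and $\PP_{uv}$.
\end{lemma}

\begin{proof}
Except with probability $\mathrm e^{-\Omega(k)}$, at least $k/8$ coordinates remain. Two random pairs from $A\times B$ interact whp. So Lemma~\ref{lm:block} applies to the remaining coordinates with $t=\Theta(k^2/\ell)$; if this exceeds their number, the bound is trivial.
\end{proof}

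We often use this lemma through the following \emph{block argument}. Split the indices into three almost equal blocks, so that every pair lies in the union of two blocks. If whp $X$ contains no wrong pair, then by Lemma~\ref{lm:cond} the event that it contains one is negligible. The same applies to the statement that only $o(k)$ coordinates lie in wrong pairs.

Finally, let $H,L\subseteq V$ be disjoint. Reveal the coordinates outside $H\cup L$ (and $x_1$, under $\PP_v$), and suppose that $k'$ coordinates remain. Take independent uniform $u_1,u_2,\ldots\in H$ and $v_1,v_2,\ldots\in L$. The \emph{chain} for $(H,L)$ is the sequence $(X_j)$, where $X_j$ consists of the revealed vertices, $u_1,\dots,u_j$ and $v_1,\dots,v_{k'-j}$. With $y=\mu(H)/\mu(H\cup L)$ we have
\begin{equation}\label{eq:chain}
\PP(\cF)=\EE\sum_{j:\,e(X_j)=\ell}\pi_{k',y}(j).
\end{equation}
On any range where $e(X_j)$ strictly increases, the sum has at most one term.

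\section{Structural results for the sparse range}\label{se:sparse}

In this section $a=o(k)$, so $\ell\sim ak$. We may assume that $a$ is constant or tends to infinity. Put $\delta=(a/k)^{1/10}$.

\begin{lemma}\label{lm:deg}
There is $\delta'=o(1)$ with $\delta'\ge2\delta$ such that the sets $A=\{d\ge1-\delta'\}$, $B=\{d\le\delta'\}$ and $R=V\setminus(A\cup B)$ satisfy $\mu(A)\sim a/k$ and $\mu(R)=o(a/k)$.
\end{lemma}

\begin{proof}
By Hoeffding~\cite[Section~5]{H}, $e(X)/\binom k2$ obeys the Chernoff bounds for an average of $\lfloor k/2\rfloor$ independent indicators. Since $p=\Omega(a^{-1/2})$, the edge density of $G$ is $O(a/k)$, and $\EE e(X)\sim\ell$ if $a\to\infty$. Let $H=\{d>2\delta\}$ and $L=\{d\le\delta\}$. Then $\mu(V\setminus L)=O(\delta^9)$, so $\mu(H)^2=o(a/k)$.

The edges disjoint from $H$ have density $o(a/k)$. Suppose not, and let $t=\lceil\delta k/a\rceil$. The number $N$ of such edges among $t$ random vertices satisfies $\EE N=\Omega(t\delta)$ and $\operatorname{Var}N\le(1+4t\delta)\EE N$, where $t\delta\to\infty$. So $N>0$ with probability $\Omega(1)$. Pairing the two ends of such an edge with new random vertices whp creates no further edge, and so gives interacting pairs. Lemma~\ref{lm:block} yields $p=O(\sqrt{\delta/a})$, a contradiction.

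Consider the chain for $(H,L)$. By Chernoff's bound, except with probability $\mathrm e^{-\Omega(\delta^2k)}$, we have $k'\ge k-\delta^2k$, and each step with $j\le\delta^2k$ increases $e(X_j)$ by at least $\delta k/2$. Larger $j$ contribute $o(b_a)$ to~\eqref{eq:chain}.

If $a\to\infty$, then $k\int_Hd\,\mathrm d\mu\sim a$ by the estimates above, while~\eqref{eq:chain} gives $p\le(1+o(1))(2\pi k\mu(H))^{-1/2}$. Thus $k\mu(H)\sim a$, and $d=1-o(1)$ on almost all of $H$.

If $a$ is constant, let $J$ count the coordinates in $H$. Whp $e(X)\le Jk+o(k)$, so only indices $j\ge a$ matter in~\eqref{eq:chain}. Since $j^j\mathrm e^{-j}/j!$ strictly decreases, $p\ge b_a-o(1)$ forces $k\mu(H)\to a$ and $\PP(\cF\mid J=a)\to1$. Again $d=1-o(1)$ on almost all of $H$. In both cases it remains to let $\delta'$ tend to $0$ slowly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:near} when $a=o(k)$]
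Consider the chain for $(A,B)$. Outside an event of probability $o(b_a)$, each step with $j\le\delta k$ increases $e(X_j)$ by $k-o(k)$. Also, exchanging a chain vertex for another one from the same set $A$ or $B$ changes $e(X_j)$ by $o(k)$. So if two chains differing by such an exchange both reach $\ell$, they do so at the same index.

The largest weight in~\eqref{eq:chain} is $(1+o(1))b_a$. Hence, by~\eqref{eq:ext}, under $\PP$ and every $\PP_v$ the chain whp reaches $\ell$ at some index $j^*\le2a$. If $a\to\infty$, then whp $j^*\sim a$. If $a$ is constant, then whp $j^*=a$ under $\PP$, and $j^*=a-1_{v\in A}$ under $\PP_v$ for $v\notin R$.

The \emph{core} consists of $v_1,\dots,v_{\lfloor k/2\rfloor}$ and $u_1,\dots,u_{j_0}$. Here $j_0=\lfloor a/2\rfloor$ if $a\to\infty$, and otherwise $j_0$ is the typical value of $j^*$ just given. Choose each core vertex by a fair coin from an independent \emph{core pair} in the same set. If we select one or two core pairs before tossing the coins, then whp the chain reaches $\ell$ for every setting of their coins. By the first paragraph it does so at a common index.

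\smallskip\noindent\emph{Step 1: vertices in the same set are almost twins.}
Let $v,v'$ both lie in $A$ or both in $B$, and put $f=1_{\Gamma(v)}-1_{\Gamma(v')}$. Use the same chain under $\PP_v$ and $\PP_{v'}$. A core pair $(z,z')$ with $f(z)\ne f(z')$ interacts with $(v,v')$, so the four resulting chains cannot reach $\ell$ at a common index. Thus whp there is no such core pair.

It follows that, outside a set of measure $o(1/k)$, the function $f$ equals a constant $c_A$ on $A$ and a constant $c_B$ on $B$. Comparing degrees gives $c_B=0$. Whp $v$ and $v'$ have equally many neighbours in $X_{j^*}$, and $\mu(R)=o(a/k)$, so $c_Aj^*+o(a)=0$ and $c_A=0$. The only exception is $a=1$ and $v,v'\in A$, when we make no assertion about $f$ on $A$.

For $a\ge2$, it follows that the edge density inside $A$ tends to $0$ or $1$. This defines $W$, with $B$ independent and completely joined to $A$. For $a=1$ take $W=K_2$ and disregard pairs inside $A$. By Step~1, every vertex of $A\cup B$ is wrong to an $o(1)$ proportion of each of $A$ and $B$. So, for a random $v'$ in the same set as $v$, almost all wrong partners of $v$ lie in $\Gamma(v)\triangle\Gamma(v')$. Hence they have measure $o(1/k)$.

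\smallskip\noindent\emph{Step 2: wrong pairs are absent.}
Work under $\PP$. If the first members of two core pairs form a wrong pair, select two such core pairs. Whp their second members create no other wrong pair among the four vertices, and then the two pairs interact. As above, this happens with probability $o(1)$. A union bound over boundedly many cores shows that whp $O(a)$ random vertices of $A$ and $O(k)$ random vertices of $B$ span no wrong pair.

\smallskip\noindent\emph{Step 3: $R$ is empty.}
Suppose that $v\in R$, and take $v'\in B$. Both the neighbours and the non-neighbours of $v$ in $B$ have measure at least $\delta'/2$, and $\delta'k\to\infty$. So whp some core pair $(z,z')$ in $B$ contains exactly one neighbour of $v$, and no core pair in $B$ contains a neighbour of $v'$.

By Step~2, exchanging $z$ and $z'$ changes all $e(X_j)$ with $j\le2a$ by one and the same amount. Whp this amount is $0$ under both $\PP_v$ and $\PP_{v'}$. But the two amounts differ by $1$, a contradiction.
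\end{proof}

\section{Structural results for the dense range}\label{se:rough}

In this section we assume only that $n\ge k^{3k}$, $\ell/\binom k2\to\rho\in(0,1/2]$ and $p=\Omega(k^{-1/2})$. By concentration, the edge density of $G$ tends to $\rho$.

\subsection{Reduction to boundedly many parts}

\begin{lemma}\label{lm:twins}
Let $\gamma=0.01$. Apart from a set of measure $o(1)$, we can split $V$ into $O(1)$ classes such that $\mu(\Gamma(u)\triangle\Gamma(v))\le2k^{\gamma-1}$ whenever $u,v$ are in the same class.
\end{lemma}

\begin{proof}
Let $\phi(\theta)=\EE\,\mathrm e^{2\pi\mathrm i\theta e(X)}$. Esseen's inequality~\cite{Es} gives $p=O(L\int_{-1/L}^{1/L}|\phi|)$ for every $L>0$. Taking $L=k^{\gamma/10}$, we find $\theta$ with
\[
k^{-1/2-\gamma/4}\le\theta\le k^{-\gamma/10},\qquad|\phi(\theta)|\ge1/k .
\]
Let $Z,Z'$ be independent sequences of $\lfloor k/2\rfloor$ random vertices. Put $f_{uv}=1_{\Gamma(u)}-1_{\Gamma(v)}$ and $\psi_{uv}=\sum_{z\in Z}f_{uv}(z)-\sum_{z\in Z'}f_{uv}(z)$. Write $\|\cdot\|$ for the distance to the nearest integer. By the Cauchy--Schwarz inequality and $\cos2\pi t\le1-8\|t\|^2$,
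\[
k^{-2}\le\EE_{Z,Z'}\bigl|\EE_u\,\mathrm e^{2\pi\mathrm i\theta(d_Z(u)-d_{Z'}(u))}\bigr|^{\lceil k/2\rceil}\le\EE_{Z,Z'}\exp\bigl(-2k\,\EE_{u,v}\|\theta\psi_{uv}\|^2\bigr).
\]
So, with probability at least $k^{-2}/2$, all but a $2/\log^3k$ proportion of pairs satisfy $\|\theta\psi_{uv}\|\le\tau:=k^{-1/2}\log^2k$.

Call a pair $uv$ \emph{far} from a partition of $V$ if $f_{uv}$ differs on measure at least $k^{\gamma-1}$ from every function that is constant on the cells. Let $r=3300$. Suppose that every partition with at most $3^r$ cells has at least a $1/\log k$ proportion of far pairs. Choose pairs $P_1,\dots,P_r$ in turn, with $P_i$ uniform among the pairs far from the partition $\mathcal P_i$ generated by $f_{P_1},\dots,f_{P_{i-1}}$. By the union bound and averaging, for some fixed choice of these pairs,
\begin{equation}\label{eq:all}
\PP\bigl(\|\theta\psi_{P_i}\|\le\tau\text{ for all }i\le r\bigr)\ge k^{-2}/4 .
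\end{equation}

Condition on $Z'$ and on the cell of $\mathcal P_i$ containing each $z\in Z$. This determines $\psi_{P_j}$ for $j<i$, while the summands $f_{P_i}(z)$ remain independent. Let $1-\e_z$ be the largest point probability of $f_{P_i}(z)$. Since $P_i$ is far, $\sum_z\e_z\ge k^\gamma/4$ except with probability $\exp(-\Omega(k^\gamma))$. Put $h=\min(k^{\gamma/2}/2,1/\theta)$. Keep a family of summands with $h^2\le\sum\e_z\le h^2+1$, and fix the others.

By Bernstein's inequality, $\psi_{P_i}$ is within $h\log k$ of its mean except with probability $O(1/k)$. This range contains $O((1+\tau/\theta)\log k)$ integers $t$ with $\|\theta t\|\le\tau$. By the Kolmogorov--Rogozin inequality~\cite{Es}, each has probability $O((\sum\e_z)^{-1/2})=O(1/h)$. Thus the conditional probability of $\|\theta\psi_{P_i}\|\le\tau$ is
\[
O\bigl((1+\tau/\theta)(k^{-\gamma/2}+\theta)\log k\bigr)\le k^{-\gamma/11}.
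\]
The left-hand side of~\eqref{eq:all} is therefore $O(k^{-3})$, a contradiction.

So some partition with at most $3^r$ cells has few far pairs. Fix $u$ such that $uv$ is far for only $o(1)$ measure of $v$. Classify the other vertices $v$ by a $\{0,\pm1\}$-valued function, constant on cells, that is closest to $f_{uv}$.
\end{proof}

Discard the classes whose measure tends to $0$, and let $R$ be the set of uncovered vertices. Resampling both ends of a random pair within their classes changes its adjacency with probability $O(k^{\gamma-1})$. So the classes define a pattern for which the wrong partners of each vertex in $V\setminus R$ have measure $O(k^{\gamma-1})$.

Merge classes with equal rows in this pattern, and call the resulting sets \emph{parts}. We obtain a \emph{twin-free} pattern $W$, that is, one with distinct rows. Let $m$ be its order and $\mathbf x$ the vector of limiting measures of the parts. Then $\mathbf x^TW\mathbf x=\rho$, so $m\ge2$.

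\subsection{Reduction to two parts}

\begin{lemma}\label{lm:alg}
Let $W$ be a twin-free pattern of order $m\ge3$, and let $0<\rho<1$. Let $\Pi$ be an affine subspace of $\{\mathbf y:\sum y_i=1\}$ of dimension $m-2$ whose direction space is rational. Then $\mathbf y^TW\mathbf y$ is not identically $\rho$ on $\Pi$.
\end{lemma}

\begin{proof}
First let $m=3$. After complementing we may assume that $W$ has at most one edge other than loops. Then its quadratic form is one of
\[
x^2+y^2+z^2,\quad x^2+y^2,\quad2xy+z^2,\quad x^2+2xy+z^2,\quad2xy,\quad x(x+2y).
\]
On $x+y+z=0$ the first two are definite, and the next two have discriminants $12$ and $8$. So none of these four vanishes on a rational direction. If one of the last two is constant on $\Pi$, then the constant is $0$.

In general, suppose that $\mathbf y^TW\mathbf y-\rho(\sum y_i)^2$ vanishes on the linear span $\mathbf u^\perp$ of $\Pi$. Then $W_{ij}=\rho+u_iv_j+u_jv_i$ for some vector $\mathbf v$. Three distinct $0/1$-vectors are never collinear, so the points $(u_i,v_i)$ with $i\le3$ are not collinear. It follows that $W$ restricted to the first three vertices is twin-free, and that $u_1,u_2,u_3$ are not all equal. Hence $\Pi$ meets the span of the first three coordinates in a line with rational direction. This contradicts the case $m=3$.
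\end{proof}

\begin{lemma}\label{lm:two}
There are exactly two parts. Under every $\PP_v$, outside a negligible event, $d_X$ is constant on each part apart from a set of measure $o(1)$.
\end{lemma}

\begin{proof}
Reveal all coordinates except those among the last $\lfloor k^{0.9}\rfloor$ that lie outside $R$. Let $g(y)$ be the number of revealed neighbours of $y$. A \emph{kind} is a level set of $g$ within a part; it is \emph{heavy} if its measure is at least $k^{-0.02}$.

The following statements fail with probability $o(k^{-1/2})$, by Chernoff's bound and Lemma~\ref{lm:twins}. There are $\Theta(k^{0.9})$ unrevealed coordinates. Outside a set of measure $1/k$, the function $g$ takes $O(k^{0.01})$ values on $V\setminus R$ and satisfies $g=kd+o(k)$. In particular, the heavy kinds cover all but $o(1)$ of $V$.

Choose each unrevealed coordinate by a fair coin from an independent pair in $V\setminus R$. The number of wrong pairs among all these vertices has mean and variance $O(k^{0.81})$. So it is at most $k^{0.82}$ except with probability $o(k^{-1/2})$. Given heavy kinds $K_0,\dots,K_r$ with $r=O(1)$, there are $\Omega(k^{0.86})$ pairs in each $K_i\times K_0$, except with exponentially small probability. For each $i\ge1$ retain $N=\lfloor k^{0.85}\rfloor$ of them that meet no wrong pair, and fix all other coins. Then
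\[
e(X)=F(t_1,\dots,t_r),
\]
where $F$ is a quadratic polynomial and the $t_i$ are independent $\mathrm{Bin}(N,1/2)$ variables counting the choices of $K_i$.

By Jarn\'ik's theorem~\cite{J}, a strictly convex arc of length $L\ge1$ has $O(L^{2/3})$ lattice points. A line of irrational direction has at most one. Apply this in a box of side $\sqrt N\log N$. For any conic we obtain
\begin{equation}\label{eq:conic}
\PP\bigl((t_1,t_2)\text{ lies on the conic, but on no rational line contained in it}\bigr)=O(N^{-2/3}\log N),
\end{equation}
which is $o(k^{-1/2})$.

Suppose that $m\ge3$. Take one heavy kind from each part, numbered so that $W_{00}+W_{11}\ne2W_{01}$. Identify $(t_1,\dots,t_{m-1})$ with the zero-sum vector $(-\sum t_i,t_1,\dots,t_{m-1})$. The quadratic part of $F$ is then $\frac12\mathbf t^TW\mathbf t$. On $[0,N]^{m-1}$, the derivative in a fixed direction $\sigma$ is
\[
\partial_\sigma F=k\,\sigma^TW\mathbf x+o(k).
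\]
In the $(t_1,t_2)$-plane there are at most two rational directions $\sigma$ with $\sigma^TW\sigma=0$. By~\eqref{eq:conic}, it suffices to bound $\PP(F=\ell,\ \partial_\sigma F=0)$ for each of them.

We have $W\sigma\ne0$, as no three rows of $W$ are collinear. If $W\sigma$ is a constant vector, then $\partial_\sigma F$ does not vanish on $[0,N]^{m-1}$. Otherwise $\partial_\sigma F=0$ defines a hyperplane with a fixed rational direction space $\Sigma$, and we may assume that it meets $[0,N]^{m-1}$. If $F$ were constant on this hyperplane, then $\tau^TW\tau=\tau^TW\mathbf x=0$ for all $\tau\in\Sigma$. This contradicts Lemma~\ref{lm:alg} for $\mathbf x+\Sigma$. So, after solving the linear equation for one variable, $F=\ell$ is a non-trivial equation in the others. Each of the two equations costs a factor $O(N^{-1/2})$. Altogether $p=o(k^{-1/2})$, a contradiction. Hence $m=2$.

Now suppose that one part contains two heavy kinds $K_0,K_2$, and take $K_1$ in the other part. Then $F=c_1t_1^2+c_2t_1+c_3t_2+c_4$ with $c_1c_3\ne0$. So $F=\ell$ is a parabola, and~\eqref{eq:conic} applies. Thus, outside a negligible event, each part has only one heavy kind. Finally, $d_X-g$ is constant on each part except at wrong partners of unrevealed coordinates, and these have measure $O(k^{0.9+\gamma-1})=o(1)$.
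\end{proof}

\subsection{The asymptotic bound}

Call the two parts $A_0$ and $B_0$. Put
\[
x=\lim\mu(A_0),\qquad q=\bigl(2\pi kx(1-x)\bigr)^{-1/2}.
\]
Let $d_A,d_B$ be the limiting degrees of the two parts. We have $d_A=d_B$ exactly when $x=1/2$ and $W$ is a single edge or two loops. Call this case \emph{balanced}; it requires $\rho=1/2$.

In the unbalanced case, $x(1-x)$ equals $\rho/2$, $\sqrt\rho-\rho$ or $\sqrt{1-\rho}-1+\rho$, according as $W$ is an edge, a loop, or an edge with one loop. Since $\rho\le1/2$, the last value is the smallest, so in all cases
\begin{equation}\label{eq:var}
x(1-x)\ge\sqrt{1-\rho}-1+\rho\ge(\sqrt2-1)\rho .
\end{equation}

Take any $\delta=o(1)$ with $\delta\ge k^{-1/2}$. Say that a vertex $w$ has \emph{type} $T\in\{\emptyset,A_0,B_0,A_0\cup B_0\}$ if $\Gamma(w)\setminus R$ differs from $T$ in measure at most $\delta$. Let $S\subseteq R$ be the set of vertices without a type. We now call a pair $wy$ with $w\notin S$ and $y\notin R$ \emph{wrong} if its adjacency disagrees with the type of $w$. This extends the previous definition.

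\begin{lemma}\label{lm:clean}
For all $y\notin R$ outside a set of measure $o(1)$, the wrong partners of $y$ have measure $o(1/k)$.
\end{lemma}

\begin{proof}
Otherwise, for some fixed $\e>0$, one part has a subset of measure at least $\e$ whose vertices all have wrong partners of measure at least $\e/k$. Choose $y_1,\dots,y_r$ independently from this subset, where $r$ is a large constant.

Each $w\notin S$ is wrong to at most $\delta$ measure of $V\setminus R$. So whp almost all wrong partners of $y_i$ are wrong to no other $y_j$. We thus find disjoint sets $N_i$ of measure $(1+o(1))\e/(3k)$, such that either every vertex of $N_i$ is adjacent to $y_i$ and to no other $y_j$, or the reverse holds for every vertex of $N_i$.

Let $\mathcal E$ be the event $d_X(y_1)=\dots=d_X(y_r)$. It is determined by the coordinates in the set $Z$ of vertices adjacent to some but not all $y_i$, and $\mu(Z)=o(1)$. Given the coordinates in $Z\setminus\bigcup N_i$, the numbers of coordinates in the sets $N_i$ are asymptotically independent Poisson variables with mean $\e/3$. Hence $\PP(\mathcal E)\le c^{r-1}+o(1)$ for some $c=c(\e)<1$. By Lemma~\ref{lm:cond}, $\PP(\cF\cap\mathcal E)=O((c^{r-1}+o(1))k^{-1/2})$. But by Lemma~\ref{lm:two}, the average of $\PP(\cF\cap\mathcal E)$ over $y_1,\dots,y_r$ is $p-o(k^{-1/2})$. This is a contradiction for large $r$.
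\end{proof}

Let $\mathcal H$ be the event that $d_{X\cap S}$ is constant on each part apart from a set of measure $o(1)$, where this $o(1)$ tends to $0$ sufficiently slowly.

\begin{lemma}\label{lm:upper}
For every $v$, we have $\PP_v(\cF)\le q\,\PP_v(\mathcal H)+o(q)$ in the unbalanced case, and $\PP_v(\cF)\le2q\,\PP_v(\mathcal H)+o(q)$ in the balanced case.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:clean} and the block argument, outside a negligible event the wrong partners of $X$ in $V\setminus R$ have measure $o(1)$. So Lemma~\ref{lm:two} shows that the failure of $\mathcal H$ is negligible.

Reveal $x_1$ and the coordinates in $R$, and assume that $\mathcal H$ holds. Generate each other coordinate by taking a random pair in $A_0\times B_0$ and choosing one member with a suitably biased coin. Call such a pair \emph{clean} if both members have the typical value of $d_{X\cap S}$ for their parts, and neither has a wrong partner among the revealed and generated vertices. Outside a negligible event there are $k-o(k)$ clean pairs, again by Lemma~\ref{lm:clean} and the block argument.

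Fix everything except their coins, and let $J$ count the coordinates in $A_0$. Then $e(X)=F(J)$, where $F$ differs from $Q_W$ by an affine function of slope $o(k)$. Moreover, $J$ is a shifted binomial variable with mean $xk+o(k)$ and point probabilities at most $(1+o(1))q$. The equation $F(j)=\ell$ has at most two roots. In the unbalanced case at most one of them is $xk+o(k)$, because $F'=k(d_A-d_B)+o(k)$ in this range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:const}]
Apply Lemma~\ref{lm:upper} and~\eqref{eq:var} to extremal graphs of order at least $k^{3k}$. For sharpness, use the lower bound $\beta_{k,\ell}$. If $\rho<1/2$, take $\ell=a(k-a)+\binom a2$ with $a/k\to1-\sqrt{1-\rho}$. If $\rho=1/2$, take $\ell=\lfloor(k^2-1)/4\rfloor$.
\end{proof}

\section{Nearly extremal graphs in the dense range}\label{se:dense}

We return to our counterexamples, now with $a=\Omega(k)$, and prove Proposition~\ref{pr:near} for them. Section~\ref{se:rough} applies. By~\eqref{eq:var} and Stirling's formula we have $q\le1.1\,b_a$, and in the balanced case $q\sim b_a$.

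\subsection{Types and switchings}

Every vertex has a type if $\delta$ tends to $0$ slowly enough. Indeed, suppose that some $v$ has both $\Omega(1)$ measure of neighbours and $\Omega(1)$ measure of non-neighbours in one part. Choose a random neighbour $y$ and a random non-neighbour $y'$ in that part. On $\mathcal H$, whp $d_{X\cap S}(y)=d_{X\cap S}(y')$.

Under $\PP_v$, condition on the coordinates in $S\cap\Gamma(y)\setminus\Gamma(y')$, which include $v$. Then this equality prescribes a positive value for the number of coordinates in $S\cap\Gamma(y')\setminus\Gamma(y)$. This number is binomial with success probability $o(1)$, so $\PP_v(\mathcal H)\le1/\mathrm e+o(1)$. Lemma~\ref{lm:upper} gives $\PP_v(\cF)\le(2/\mathrm e+o(1))b_a$, contrary to~\eqref{eq:ext}.

So assume that $S=\emptyset$. Let $A\supseteq A_0$ and $B\supseteq B_0$ consist of all vertices with the type of the respective part. Call the remaining vertices \emph{rare}, and let $\nu=o(k)$ be the expected number of rare coordinates. Extend the notion of a wrong pair to all pairs meeting $A\cup B$. The wrong partners of each vertex have measure $o(1)$, and for almost all vertices they have measure $o(1/k)$.

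Let $Y$ be the set of rare vertices in $X$, and let $D$ be the number of wrong edges minus the number of wrong non-edges in $X$. Let $F(j)$ be the number of edges that $X$ would span if it had $j$ coordinates in $A$, with $Y$ and $D$ unchanged. Put $x'=\mu(A)/\mu(A\cup B)$. Conditioning as in the proof of Lemma~\ref{lm:upper} and using the local limit theorem, we get
\begin{equation}\label{eq:weight}
\PP(\cF)=\EE\,\omega+o(q),\qquad\text{where }\omega=\sum_{j\in\mathbb Z:\,F(j)=\ell}\pi_{k-|Y|,x'}(j).
\end{equation}
The same holds under each $\PP_v$. Call $X$ \emph{solvable} if $F(j)=\ell$ has an integer root $j=xk+o(k)$, for a fixed and sufficiently large function $o(k)$. Whp $X$ is solvable or $\omega=o(q)$.

We can generate $X$ by taking a \emph{pool} of $2k$ independent vertices, matching them up at random, and keeping one vertex of each matched pair. (Under $\PP_v$ we keep $v$ and use $2k-2$ other vertices.) Call a vertex of the pool \emph{special} if it is rare or has a wrong partner in the pool. Whp there are $o(k)$ special vertices. So if we select $O(1)$ special vertices before matching, then whp their mates are not special. After fixing all other choices, the selected vertices are present independently with probability $1/2$, and $F$ depends only on which of them are present. We say that we \emph{switch} these vertices.

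The next two subsections prove the following lemma.

\begin{lemma}\label{lm:few}
Whp $X$ contains no wrong pair. Under every $\PP_v$, whp $\omega\le(1+o(1))p$.
\end{lemma}

\subsection{The unbalanced case}

Here whp $\omega\le(1+o(1))q$, and $|F'|=\Omega(k)$ in the relevant range. We show that, in each of two situations, at most three of the four states of two switches are solvable.

First, suppose that the pool has a wrong pair $ww'$, with $w'\in A\cup B$. Switching $w'$ changes $F$ by a constant of size $o(k)$. If both of its states are solvable, this constant must be $0$. But the constant changes by $1$ when $w$ is switched.

Second, suppose that the pool has no wrong pair, but has two rare vertices $w,w'$ of the same type, with limiting degree $d_*$. Suppose that all four states are solvable. Switching on either vertex moves the root by $c+o(1)$, where $c=(d_B-d_*)/(d_A-d_B)$. So $c$ is an integer, and each move equals $c$.

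Let $W'$ be the twin-free pattern on $A$, $B$ and this type, with a loop at the new vertex if $ww'$ is an edge. Put $\sigma=(c,-c-1,1)$ and $\mathbf x=(x,1-x,0)$. The definition of $c$ gives $\sigma^TW'\mathbf x=0$. The alternating sum of the four equations $F=\ell$ gives $\sigma^TW'\sigma=0$. This contradicts Lemma~\ref{lm:alg} for the line $\mathbf x+\mathbb R\sigma$.

If neither situation occurs, then with probability at least $1/4$ the sample has no rare vertex, and so $F=Q_W$. Thus, unless $Q_W(a')=\ell$ for some integer $a'=xk+o(k)$, we have $p\le(3/4+o(1))q<0.83\,b_a$, which is false.

Hence $a'$ exists and $p\ge b_{a'}-k^{-k}\sim q$. So $p\sim q$, and whp $X$ is solvable. Both situations therefore have probability $o(1)$. This proves Lemma~\ref{lm:few} in the unbalanced case, and shows that $\nu\to0$.

\subsection{The balanced case}

Here $\ell=k^2/4-s^2$ with $0<s:=k/2-a=o(k)$. If $W$ consists of two loops, complement $G$ and replace $\ell$ by $\binom k2-\ell$. So we may assume that $W=K_2$, and by symmetry that $x'\le1/2$.

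Let $Y_0$ and $Y_1$ be the numbers of vertices in $Y$ of types $\emptyset$ and $A_0\cup B_0$ respectively. The roots of $F(j)=\ell$ are $(k-|Y|)/2\pm z$, where
\[
z^2=\zeta(Y)+D,\qquad\zeta(Y)=\tfrac14(k-|Y|)^2+Y_1(k-|Y|)+e(Y)-\ell .
\]
Thus $4z^2$ is a perfect square if $X$ is solvable. We have $\zeta(\emptyset)=s^2$ if we did not complement, and $\zeta(\emptyset)=k/2-s^2$ if we did. Put $z_0=(k-\nu)(1/2-x')$. By the local limit theorem, whp every solvable $X$ satisfies
\begin{equation}\label{eq:gauss}
\omega\le q\bigl(\mathrm e^{-2(z-z_0)^2/k}+\mathrm e^{-2(z+z_0)^2/k}\bigr)+o(q).
\end{equation}

Adding a rare vertex changes $\zeta$ by $\pm k/2+o(k)$, with the sign determined by its type. If $\nu\to\infty$, then
\begin{equation}\label{eq:spread}
\PP(\zeta(Y)\in I)=o(1)\quad\text{for every interval $I$ of length }o(k\sqrt\nu).
\end{equation}
To see this, fix the vertices of the less frequent rare type and add those of the other type one at a time. Their number is binomial with variance $\Omega(\nu)$.

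\begin{claim}\label{cl:sieve}
For every $\e>0$ there is $T$ such that the following holds. Given a pool with $o(k)$ special vertices and $T$ disjoint wrong pairs, $X$ is solvable with probability at most $\e+o(1)$.
\end{claim}

\begin{proof}
Let $M$ be a product of many distinct large primes $r\equiv5\pmod8$, chosen in terms of $\e$. Write the wrong pairs as $w_iw_i'$ with $w_i'\in A\cup B$. By Ramsey's theorem we may pass to a subfamily, still arbitrarily large, in which all $w_i$ have one type, all $w_i'$ have one type, and the wrongness of $w_i'w_j'$ and of $w_iw_j'$ depends only on the order of $i$ and $j$. Switch all these vertices, and let $\xi_i$ indicate the presence of $w_i'$. Once the switches of the $w_i$ are fixed,
\[
4z^2=\text{const}+4\sum_ic_i\xi_i+4\chi\binom{\sum_i\xi_i}2,
\]
where the $c_i$ are integers, and $\chi\in\{0,1\}$ indicates whether the pairs $w_i'w_j'$ are wrong.

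Suppose that $\chi=1$. Keep many switches with the same $c_i$ modulo $M$, and fix the rest. Then $4z^2\equiv2t^2+ct+c'\pmod M$, where $t$ is almost uniform modulo $M$. As $2$ is a non-residue modulo each $r\mid M$, this polynomial is a square modulo $r$ for at most $(r+3)/2$ residues $t$. The Chinese remainder theorem gives the claim.

Suppose that $\chi=0$. If no $w_iw_j'$ with $i\ne j$ is wrong, then for each $r\mid M$ the $c_i$ are independently non-zero modulo $r$ with probability at least $1/2$. Otherwise half of the $w_i$ and half of the $w_j'$ form a complete bipartite graph of wrong pairs. Switching only these, we have $c_j=c_j^0\pm t$ with one common binomial variable $t$. For all but at most one residue of $t$ modulo $r$, at least half of the $c_j$ are non-zero modulo $r$.

In either case, with probability at least $1-\e/2$, for each $r\mid M$ there are many $c_j$ not divisible by $r$. Then every non-trivial Fourier coefficient of $\sum c_j\xi_j$ modulo $M$ is small. So $4z^2$ is almost uniform modulo $M$, and is a square with probability at most $\e/2$.
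\end{proof}

The claim has two consequences. First, whp every solvable $X$ has $D=o(k)$, since $O(1)$ vertices lie in only $o(k)$ wrong pairs. This also holds under $\PP_v$. Second, if whp $X$ is solvable, then whp it has no wrong pair. Indeed, otherwise each of $T$ disjoint blocks of the pool would contain one with probability $\Omega(1)$, independently. We now distinguish three cases.

\smallskip\noindent\emph{Case 1: $s=o(\sqrt k)$.}
Here $p\ge2^{1-k}\binom ka-k^{-k}\sim2q$. By~\eqref{eq:gauss}, whp $X$ is solvable with $z^2=o(k)$, and so has no wrong pair. Switching a rare vertex would change $z^2$ by $\pm k/2+o(k)$, so whp $Y=\emptyset$. Thus $\zeta(\emptyset)=o(k)$, and we did not complement. If a rare vertex $v$ existed, then under $\PP_v$ whp $|z^2|\sim k/2$. This would give $\PP_v(\cF)\le(2-\Omega(1))q$, contrary to~\eqref{eq:ext}. So Lemma~\ref{lm:few} holds and there are no rare vertices.

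\smallskip\noindent\emph{Case 2: $s=\Theta(\sqrt k)$.}
Let $q'$ be the best value given by the pattern $K_2$ for the original $\ell$. Up to $o(q)$, it is the maximum over $z_0$ of the right-hand side of~\eqref{eq:gauss} with $z=s$. Taking $z_0=s$ shows that $p\ge q'-o(q)\ge(1+\Omega(1))q$. If $\nu\to\infty$, then~\eqref{eq:spread} and~\eqref{eq:gauss} give $p\le(1+o(1))q$. So $\nu=O(1)$.

We claim that $D$ is bounded in probability on the event that $X$ is solvable, under $\PP$ and each $\PP_v$. By Claim~\ref{cl:sieve}, we may assume that a bounded set $Z$ in the pool contains the rare vertices and meets every wrong pair. Given which vertices of $Z$ are present, $D=O(1)+\sum c_w$, where the sum is over the other vertices $w$ of $X$ and $|c_w|\le|Z|$. If few vertices of the pool have $c_w\ne0$, then $D$ is bounded. Otherwise switch many vertices with the same non-zero $c_w$. Then $4z^2$ is almost uniform modulo a product of many odd primes exceeding $|Z|$, and so is rarely a square.

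Therefore $4z^2=4\zeta(\emptyset)+2k(Y_1-Y_0)+O(1)$, with $Y_0,Y_1$ and the error bounded in probability. Recall that $a$ is not $C$-exceptional and $C\to\infty$. So, up to probability $o(1)$, solvability implies that we did not complement, that $Y_0=Y_1$, and that $z=s$. Hence whp $\omega\le q'+o(q)$, also under $\PP_v$.

It follows that whp $X$ is solvable, has no wrong pair, and has $Y_0=Y_1$. Thus $\nu\to0$. A rare vertex $v$ would whp give $Y_0\ne Y_1$ under $\PP_v$, contrary to~\eqref{eq:ext}. Again Lemma~\ref{lm:few} holds and there are no rare vertices.

\smallskip\noindent\emph{Case 3: $s/\sqrt k\to\infty$.}
Now $|\zeta(Y)|/k\to\infty$ in probability. This follows from the value of $\zeta(\emptyset)$ if $\nu=O(1)$, and from~\eqref{eq:spread} if $\nu\to\infty$. So whp $\omega\le(1+o(1))q$, and $p\sim q$. Hence whp $X$ is solvable, has no wrong pair, and satisfies $z=z_0+o(\sqrt k)$.

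Thus $z_0/\sqrt k\to\infty$, and whp $\zeta(Y)=z_0^2+o(z_0\sqrt k)$. By~\eqref{eq:spread}, $\nu=o(z_0^2/k)$. Consequently $\zeta(\emptyset)\sim z_0^2>0$, so we did not complement, and
\begin{equation}\label{eq:case3}
z_0\sim s,\qquad\nu=o(s^2/k).
\end{equation}
Under each $\PP_v$, whp $z\sim s$. This completes the proof of Lemma~\ref{lm:few}.

\subsection{Wrong partners and rare vertices}

\begin{lemma}\label{lm:wdeg}
The wrong partners in $A\cup B$ of every vertex $v$ have measure $o(1/k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, \eqref{eq:weight} and Lemma~\ref{lm:few}, whp $X$ is solvable under $\PP_v$. If the lemma fails, then with probability $\Omega(1)$ the pool has two wrong partners of $v$ in the same set $A$ or $B$, and no wrong pair avoiding $v$. Switching these two vertices gives three consecutive values of $D$ with the same $Y$. They cannot all be solvable. In the unbalanced case this follows from $|F'|=\Omega(k)$. In the balanced case it holds because no three squares have the form $t,t+4,t+8$.
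\end{proof}

The next lemma completes the proof of Proposition~\ref{pr:near}. A rare vertex may reduce the probability of $\cF$ by only a $1-o(1)$ factor, so we need second-order estimates.

\begin{lemma}\label{lm:norare}
There are no rare vertices.
\end{lemma}

\begin{proof}
Only the unbalanced case and Case~3 remain. In the unbalanced case, name the parts so that $d_A>d_B$, and put $g=k(d_A-d_B)$. Here $x\ne1/2$, since otherwise $\rho=1/4$ and $b_a\ge(\sqrt2-o(1))q$, whereas $p\sim q$. So the limiting degrees $0,x,1-x,1$ of the four types are distinct. In Case~3, put $a'=a$ and $g=2s$.

Let $H$ consist of $A$ and the rare types of larger limiting degree. Put $y=\mu(H)$ and $t=ky-a'$. Then $\nu=o(g)$ and $t=o(g)$, using~\eqref{eq:case3} in Case~3.

Work under $\PP$ or $\PP_v$, with $k'=k$ or $k'=k-1$ free coordinates. Let $J$ count those in $H$, and put $p_j=\PP(\cF\mid J=j)$. Let $I=\{j:|j-ky|\le\e g\}$ for a small constant $\e>0$. Consider the chain for $(H,V\setminus H)$. Except with probability $\mathrm e^{-\Omega(g)}$, it has at most $\e g$ rare vertices, and each of its vertices has at most $\e g$ wrong partners in it. Then each step within $I$ increases $e(X_j)$ by at least $g-O(\e g)>0$. Also, if $J\notin I$, then the count in one half of the sample deviates from its mean by $\Omega(g)$, and Lemma~\ref{lm:cond} applies. Therefore
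\begin{equation}\label{eq:fine}
\sum_{j\in I}p_j\le1+\mathrm e^{-\Omega(g)},\qquad\PP(\cF)=\sum_{j\in I}p_j\,\pi_{k',y}(j)+O\bigl(q\,\mathrm e^{-\Omega(g^2/k)}\bigr).
\end{equation}

\noindent\emph{The unbalanced case.}
Under $\PP$, having a wrong pair or a rare vertex is negligible, so $p=p_{a'}\pi_{k,y}(a')+o(q)$. Hence $p_{a'}\to1$ and $t=o(\sqrt k)$. We have
\[
\pi_{k,y}(a')\le b_{a'}\mathrm e^{-2t^2/k},\qquad\max_j\pi_{k,y}(j)\le b_{a'}\bigl(1+O((|t|+1)/k)\bigr).
\]
As $p\ge b_{a'}-k^{-k}$, \eqref{eq:fine} gives $t^2=o(|t|+1)$, so $t=o(1)$. By the ratios of consecutive binomial probabilities, $\pi_{k-1,y}(j)$ is at most $b_{a'}(1+o(1/k))$ for $j\in\{a'-1,a'\}$, and at most $b_{a'}(1-\Omega(1/k))$ for all other $j$.

Let $v$ be rare, and work under $\PP_v$. Having a wrong pair or another rare vertex is negligible. In the absence of both, $J\in\{a'-1,a'\}$ implies $|e(X)-\ell|=\Omega(k)$, since the limiting degree of $v$ differs from $d_A$ and $d_B$. So $p_{a'-1}+p_{a'}=o(1)$. Now~\eqref{eq:fine} gives $\PP_v(\cF)\le b_{a'}(1-\Omega(1/k))$, contrary to~\eqref{eq:ext}.

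\smallskip\noindent\emph{Case 3.}
Put $h=k/s$, so that $h\to\infty$ and $h=o(\sqrt k)$. By Stirling's formula, for some constant $c>0$ and all $j$,
\[
\pi_{k',y}(j)\le b_a\Bigl(1+O\Bigl(\frac{1+|t|/h}k\Bigr)-c\min\Bigl(\frac{(j-ky)^2}k,1\Bigr)\Bigr).
\]
Note that $k\,\mathrm e^{-\Omega(s^2/k)}=o(h^2)$. So~\eqref{eq:ext} and~\eqref{eq:fine} give
\[
\sum_{j\in I}p_j\min\bigl((j-ky)^2,k\bigr)=o(h^2)+O(|t|/h).
\]
Hence the event $|J-ky|>\Delta$ is negligible for some $\Delta=o(h)+\sqrt{|t|}$.

Outside a negligible event there is no wrong pair and the smaller root of $F(j)=\ell$ is used. Then $\cF$ implies $J=J^*(Y)+O(1)$, where
\[
J^*(Y)=\tfrac12(k-|Y|)-\sqrt{\zeta(Y)}+Y_1 .
\]
Given $Y$, the single required value of $J$ has probability at most $(1+o(1))q$, while $p\sim q$. So, under $\PP$ and each $\PP_v$, whp $J^*(Y)=ky+O(\Delta+1)$.

We have $J^*(\emptyset)=a$. As long as $|Y|=o(s^2/k)$, which holds whp by~\eqref{eq:case3}, adding a rare vertex changes $J^*$ by $\pm(1/4+o(1))h$, with the sign determined by its type. It follows that $|t|=O(\Delta+(\nu+1)h)$. Hence $|t|=O((\nu+1)h)$ and $\Delta=o(h\sqrt{\nu+1})$.

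If $\nu\to\infty$, this contradicts the argument for~\eqref{eq:spread}, applied to $J^*$. So $\nu=O(1)$. If $v$ is rare, then whp both $J^*(Y)$ and $J^*(Y\cup\{v\})$ equal $ky+o(h)$. But they differ by $(1/4+o(1))h$, a contradiction.
\end{proof}

\section{Stability and exact results}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Take the partition from Proposition~\ref{pr:near}, and let $J$ count the coordinates in $A$. By the block argument, $p=\PP(Q_W(J)=\ell)+o(p)$.

Suppose that $uv$ is a wrong pair. Under $\PP_{uv}$, whp there is no other wrong pair. By the block argument again, correcting $uv$ increases $\PP_{uv}(\cF)$ by
\[
\PP_{uv}(Q_W(J)=\ell)-\PP_{uv}(Q_W(J)=\ell\pm1)+o(p),
\]
for one of the two signs. In the dense range the first term is $(1+o(1))p$. In the sparse range it is at least $(1/2-o(1))p$; here we use that $uv$ is not inside $A$ when $a=1$.

The second term is $o(p)$ in the sparse range and in the unbalanced case, because relevant values of $Q_W$ are $\Omega(k)$ apart. In the balanced case, $j(k-j)=a(k-a)\pm1$ is possible only if $k-2a=2$ and $j=k/2$. The second term is then at most $(1+o(1))q\sim p/2$. So the increase is always $\Omega(p)$, contradicting near extremality. Thus there are no wrong pairs, and we are done if $a\ge2$.

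Let $a=1$. Now $B$ is independent and completely joined to $A$, and $|A|\sim n/k$. A $k$-set spanning $k-1$ edges has $1$, $k-1$ or $k$ vertices in $A$. Let $N$ be the number of non-independent $(k-1)$-subsets of $A$, so that $N\ge e(A)\binom{|A|-2}{k-3}/k^2$. Deleting all edges inside $A$ creates $|B|N$ sets spanning $k-1$ edges, and destroys at most $|A|N$. This increases $\lambda(G)$ by at least $(2k)^{-k}e(A)/n^2$. Hence $e(A)=0$, and $G$ is complete bipartite.
\end{proof}

In the last two proofs put $q=\sqrt{2/(\pi k)}$. If $\ell\sim k^2/4$, then by~\eqref{eq:var} a pattern with exactly one loop gives at most $1.1q$. If the roots of $Q_W(j)=\ell$ are $k/2\pm z$ with $z^2\sim k/2$, then by the local limit theorem $W$ gives at most
\begin{equation}\label{eq:115}
q\max_{t\ge0}\bigl(\mathrm e^{-(1-t)^2}+\mathrm e^{-(1+t)^2}\bigr)+o(q)<1.15q .
\end{equation}
For the last inequality, treat $t\le1/2$ and $t\ge1/2$ separately.

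\begin{proof}[Proof of Corollary~\ref{co}]
Let $a\le\sqrt k$. The pattern $K_2$ gives the stated value, which exceeds $b_a$. Two loops cannot give $\ell$ edges. A single loop gives at most $b_j<b_a$, since $\binom j2=\ell$ implies $a<j<k/2$. An edge with one loop gives $\ell$ edges only if $a=1$, and then its value is $b_1$.

Now let $r=k-2a<\sqrt k/C$. Substituting $x=\mathrm e^t/(2\cosh t)$ gives
\[
x^a(1-x)^{k-a}+x^{k-a}(1-x)^a=2^{1-k}\cosh(rt)/\cosh^kt\le2^{1-k},
\]
since $\cosh(rt)\le(\cosh t)^{r^2}$. Equality holds at $x=1/2$ (compare~\cite{BS}). So $K_2$ gives $2^{1-k}\binom ka$, which exceeds $1.9q$ if $C$ is large. By~\eqref{eq:115} and continuity, the other patterns then give at most $1.2q$. Apply Theorem~\ref{th:main} in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:exc}]
Let $k=2a$. The pattern $K_2$ gives $(1+o(1))q$, and~\eqref{eq:115} applies to two loops. So $\beta_{k,\ell}\le1.15q$.

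Take a large balanced complete bipartite graph, and add each pair inside a part independently with probability $2/k^2$. The number of added edges in a nearly balanced $k$-set is asymptotically Poisson with mean $1/2$. The set spans $k^2/4$ edges if it is split evenly and has no added edge, or if it is split as $k/2\pm1$ and has one. Hence $\lambda_{k,\ell}\ge(2\mathrm e^{-1/2}-o(1))q>1.21q$.

If $k-2a=\sqrt{2k}$, then $k$ is even and $a(k-a)=\binom k2-k^2/4$. So this case follows by complementation.
\end{proof}

\section{Concluding remarks}\label{se:end}

We have not computed the constant $C$, so our results do not settle any specified small case. In particular, the conjecture $\lambda_{5,5}=45/128$ from~\cite{BP} is not addressed here. It is natural to ask whether $\lambda_{k,k-1}=\beta_{k,k-1}$ and $\lambda_{k,\lfloor(k^2-1)/4\rfloor}=2^{1-k}\binom k{\lfloor(k-1)/2\rfloor}$ hold for every $k\ge4$. By~\cite{BP} and Corollary~\ref{co}, only finitely many $k$ remain.

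We have also not determined $\lambda_{k,a(k-a)}$ when $k=2a$ or when $a$ is $C$-exceptional. For $k=2a$, the proof of Proposition~\ref{pr:exc} and Theorem~\ref{th:const} place it between $1.21$ and $2+o(1)$ times $\sqrt{2/(\pi k)}$. The complements of the constructions given in~\cite{BP} for the pairs $(4,2)$ and $(6,6)$ are complete bipartite graphs with extra edges inside the parts. They may be seen as the first instances of the effect behind Proposition~\ref{pr:exc}.

\end{document}
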